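\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\begin{document}

\title{UNIQUENESS AND SHAPE OF THE INFINITE AVALANCHE IN THE RANDOM FIELD ISING MODEL WITH UNIFORM DISORDER}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the driven zero-temperature random field Ising model on $\Z^d$, $d\ge2$, with fields uniform on $[-\Delta,\Delta]$. Let $\Delta_c$ be the disorder below which one spin can start an infinite avalanche. For every $\Delta<\Delta_c$ we prove that this avalanche is unique up to finitely many spins, carries the whole magnetization jump at the nucleation field, and spreads ballistically with a deterministic shape. The jump is complete only for $\Delta\le dJ$, and $\Delta_c>dJ$. Throughout $dJ<\Delta<\Delta_c$ the mass and the interface both grow as $t^d$, a behavior that simulations had attributed to the critical point.
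\end{abstract}

\section{Introduction}

The random field Ising model (RFIM) at zero temperature is a standard model of hysteresis and Barkhausen noise \cite{Sethna}. Its Hamiltonian is
\begin{equation}
H=-J\sum_{\langle ij\rangle}s_is_j-\sum_i h_is_i-h_a\sum_i s_i ,
\end{equation}
with independent quenched fields $h_i$. As the applied field $h_a$ rises, the spins flip in avalanches. The model has been solved on Bethe lattices \cite{DSS,SSD}. On hypercubic lattices most of what is known comes from simulations, which for bounded disorder show a change from faceted to percolation-like growth \cite{JR,KJR}.

Roy and Ray \cite{RR} simulated the square lattice with $h_i$ uniform on $[-\Delta,\Delta]$ and reported a critical disorder $\Delta_c=2.4J$. Below it they saw a jump of the magnetization from $-1$ to $+1$, with the avalanche mass $M$ and interface $I$ growing in time as $M\sim I^2\sim t^2$. At $\Delta_c$ they saw a jump to about $0.76$, independent of the system size, with $M\sim I\sim t^2$. Above it they saw no infinite avalanche.

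The related rigorous work concerns special regimes. Weak disorder is related to bootstrap percolation \cite{SDS}, and Ding, Yang and Zhuang \cite{DYZ} located the switching field for $d=2,3$ in the limit of weak Gaussian disorder. Bou-Rabee \cite{BR} proved a shape theorem for exploding sandpiles, which can be read as growth with random thresholds one and two. For independent percolation the entire supercritical phase is understood through the theorem of Grimmett and Marstrand \cite{GM} (see \cite{DERST} for a recent proof), from which uniqueness estimates and shape theorems follow \cite{AP,GaM}. These arguments do not apply directly to the RFIM. A spin may need several flipped neighbors, so one successful contact need not restart a stopped avalanche, and two avalanches that touch need not merge.

We treat the model of \cite{RR} in every dimension and for every $\Delta<\Delta_c$. We prove uniqueness of the infinite avalanche, identify the jump and obtain the growth laws. The main new step is a restart lemma for cooperative growth, which combines the submodularity theorem of Mossel and Roch \cite{MR} with Friedgut's junta theorem \cite{Fr}. (Sharp-threshold theory was used in the renormalization of ordinary percolation in \cite{DKT}.) A second lemma shows that a sufficiently dense avalanche screens the boundary condition. Its local modification step follows Aizenman and Grimmett \cite{AG}.

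\section{The Model and Method}

We set $J=1$, take $d\ge2$ and start with all spins down. A spin flips when this lowers $H$, and all such spins flip simultaneously in one time step. Put
\[
h^*=2d-\Delta,\qquad z=\frac1\Delta,\qquad u_i=\frac{\Delta-h_i}{2\Delta},\qquad \varepsilon=\frac{h_a-h^*}{2\Delta}.
\]
The $u_i$ are uniform on $[0,1]$, and a spin with $k$ up neighbors flips when $u_i<\varepsilon+zk$. Nothing flips below the nucleation field $h^*$. Unless stated otherwise $\varepsilon=0$. Spin $i$ then has a threshold $\kappa_i\ge1$, the least $k$ with $u_i<zk$, and $\PP(\kappa_i\le k)=\min(1,zk)$. We call $z$ the coupling. This is a truncated form of the linear threshold model of \cite{KKT}.

Let $|x|$ be the maximum norm, $B_n(x)$ the cube of radius $n$ about $x$, and $B_n=B_n(0)$. Let $k_v(S)$ be the number of neighbors of $v$ in $S$, and $\partial S=\{v\notin S:k_v(S)\ge1\}$. The positive constants $c$ and $K$ may change from line to line.

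We write $[X]_\Lambda$ for the final up set when $X$ is set up and only spins of $\Lambda$ may flip, and omit $\Lambda$ when it is $\Z^d$. This set does not depend on the order of the flips. It increases with $X$, $\Lambda$ and $z$ and decreases with $u$, so the Harris inequality applies. The avalanche started at $x$ is $C(x)=[\{x\}]$. It reaches $y$ at time $T(x,y)\in[0,\infty]$, and monotonicity gives $T(x,y)\le T(x,w)+T(w,y)$. Define
\[
P_\infty=\PP(C(0)\text{ is infinite}),\qquad z_c=1/\Delta_c=\inf\{z:P_\infty>0\}.
\]
The spins that can be flipped from arbitrarily far away form the set
\[
W=\bigcap_n\,[B_n^c].
\]
It is translation covariant and satisfies $[W]=W$. Put $\rho=\PP(0\in W)$ and $\iota=\PP(0\in\partial W)$. For the avalanche started at $0$, let $M(t)$ be the number of up spins at time $t$, and $I(t)$ the number of down spins adjacent to them.

We use the following published results.
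\begin{itemize}
\item[(A)] \emph{Submodularity} \cite{MR}. In a finite network let node $v$ become active when $f_v(\text{active set})$ reaches an independent uniform variable. Suppose that each $f_v$ is increasing and submodular, with $f_v(\emptyset)=0$. Then the mean of any nonnegative increasing submodular function of the final set is increasing and submodular in the initial set.
\item[(B)] \emph{Juntas} \cite{Fr}, \cite[Sec.~10.3]{OD}. Let $f$ be a Boolean function of i.i.d.\ finite-valued variables whose atoms have probability at least $\lambda$. Let $\pi_v$ be the probability that $f$ depends on variable $v$ when the others are fixed. If $\sum_v\pi_v\le K$, then $f$ agrees, outside an event of probability $\beta$, with a Boolean function of at most $N(\lambda,K,\beta)$ variables.
\item[(C)] \emph{Domination} \cite{LSS}. For $p<1$, a site percolation with a given finite range of dependence and with marginals close enough to one dominates independent percolation of density $p$.
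\item[(D)] \emph{Bootstrap percolation} \cite{Sch}. With threshold $k$ and a fixed positive density of seeds, a cube of side $n$ in $\Z^k$ fills itself with probability at least $1-Ke^{-cn}$.
\end{itemize}

\subsection{Explored avalanches}

Given $[X]_\Lambda=S$ with $X$ and $\Lambda$ finite, the $u_v$ with $v\notin S$ are independent. They are uniform on $[zk_v(S),1]$ for $v\in\Lambda$ and unconditioned elsewhere. Indeed, the conditioning says that $S$ can be built from $X$, which involves only sites of $S$, and that no other spin of $\Lambda$ is unstable.

Accordingly, a \emph{state} consists of a finite up set $S$, couplings $z_v$, and independent variables $u_v$, $v\notin S$, uniform on $[a_v,1]$ with $a_v\le z_vk_v(S)$. Spin $v$ flips with $k$ up neighbors when $u_v<z_vk$.

\begin{lemma}\label{sub}
Given a state, a finite set $\Lambda$ and a target $Y$, put $F(X)=\PP([S\cup X]_\Lambda\cap Y\ne\emptyset)$. Let $Z\subseteq\Lambda$, and let $Z_s$ keep each site of $Z$ independently with probability $s$. Then
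\begin{equation}\label{subeq}
F(Z)-F(\emptyset)\le\sum_{y\in Z}\bigl(F(\{y\})-F(\emptyset)\bigr),\qquad \EE F(Z_s)\ge sF(Z).
\end{equation}
\end{lemma}

\begin{proof}
Represent $S$ by one initially active node $o$, and for $v\in\Lambda\setminus S$ take
\[
f_v(X)=\min\Bigl\{1,\frac{(z_vk_v(S)-a_v)\mathbf 1_{o\in X}+z_vk_v(X\setminus\{o\})}{1-a_v}\Bigr\}.
\]
This function is increasing and submodular, and so is the indicator of meeting $Y$. By (A), $F$ is submodular. Both inequalities follow by adding the sites of $Z$ one at a time, since the gain from a site is larger when fewer sites precede it.
\end{proof}

\subsection{Percolation at high density}

We record some standard facts on independent site percolation with a fixed density $p_0$ close to one. Call two sites $*$-adjacent if they are at distance one in the maximum norm. The \emph{hull} of a closed $*$-cluster is the cluster together with the sites that it separates from infinity. A site is \emph{exposed} if it lies in no hull. Put $D_b=0$ if $b$ is exposed. Otherwise let $D_b-1$ be the diameter of the largest hull containing $b$.
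\begin{itemize}
\item[(P1)] $\PP(D_b\ge j)\le(10d)^{-j}$ for $j\ge1$.
\item[(P2)] A path from $b$ that reaches distance $D_b$ contains an exposed site.
\item[(P3)] If a path $\pi$ joins two exposed sites, then an open path joins them inside $\bigcup_{b\in\pi}B_{D_b}(b)$.
\item[(P4)] Two given sites at distance at most $\ell$ are exposed, yet not joined by an open path of length at most $K\ell$, with probability at most $e^{-\ell}$.
\end{itemize}

For (P1), note that $D_b=j$ requires a closed self-avoiding $*$-path of $j$ sites starting in $B_{j-1}(b)$. Hulls that meet or touch are nested, so the first site after leaving a maximal hull is exposed, which gives (P2). The exterior $*$-boundary of a closed $*$-cluster is open, and it is connected by Kesten's lemma \cite{Ti}. Detours along these boundaries give (P3).

For (P4), let $U$ be the union of a shortest lattice path with the closed $*$-clusters that it meets. The detoured path stays within distance one of $U$. If $|U|=N\ge2(d\ell+1)$, then half of the $*$-connected set $U$ is closed, which has probability at most $K^N(1-p_0)^{N/2}$.

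Finally, (P1) shows that for any sequence $b_0,b_1,\dots$,
\begin{equation}\label{cone}
\PP(D_{b_j}\le j/d\text{ for all }j)\ge8/9.
\end{equation}

\section{Results and Discussion}

\begin{theorem}
For every $d\ge2$ we have $d<\Delta_c\le2d$. For every $\Delta<\Delta_c$ we have $\rho>0$, and the following hold.
\begin{itemize}
\item[(a)] Almost surely every infinite avalanche is the union of $W$ and a finite set. Moreover,
\begin{equation}\label{tails}
\PP\bigl(C(0)\text{ is finite},\ C(0)\not\subseteq B_R\bigr)+\PP\bigl(0\in[B_R^c]\setminus W\bigr)\le Ke^{-cR^{1/4}}.
\end{equation}
\item[(b)] The magnetization jumps at $h^*$ from $-1$ to $2\rho-1$. The density $\rho$ is continuous on $0<\Delta<\Delta_c$, and $\rho=1$ if and only if $\Delta\le d$.
\item[(c)] There is a deterministic norm $\mu$, whose unit ball has volume $V$, such that almost surely when $C(0)$ is infinite,
\[
\lim_{|y|\to\infty,\ y\in W}\frac{T(0,y)}{\mu(y)}=1,\qquad \frac{M(t)}{t^d}\to\rho V,\qquad \frac{I(t)}{t^d}\to\iota V.
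\]
Here $\iota>0$ if and only if $\Delta>d$.
\item[(d)] On the torus of side $L$, with probability tending to one, a single avalanche raises the number of up spins from $o(L^d)$ to $(\rho+o(1))L^d$. If $h_L$ is its field, then $L^d(h_L-h^*)/2\Delta$ converges in law to an exponential variable of rate $P_\infty$.
\end{itemize}
\end{theorem}

There are thus three ranges of disorder to discuss.
\begin{itemize}
\item[(i)] For $\Delta\le d$ the jump is complete and the domain is compact, with $I=o(t^d)$.
\item[(ii)] For $d<\Delta<\Delta_c$ the avalanche leaves a positive density of bubbles. The jump is partial and asymptotically independent of the system size, and $M\sim I\sim t^d$. These are the features seen in \cite{RR} at $\Delta=2.4$. They hold on a whole interval, so they do not identify the critical point. In particular, the complete jump and the law $I\sim t$ reported there at $\Delta=2.2$ cannot hold asymptotically. The smallest bubbles have probability $(1-2/\Delta)^4\approx7\times10^{-5}$ at that value, which may be why they were not seen.
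\item[(iii)] For $\Delta>\Delta_c$ every single-spin avalanche at $h^*$ is finite, by definition. We prove nothing further about $\Delta\ge\Delta_c$.
\end{itemize}
The rest of this section proves the theorem.

\subsection{Bounds on the critical disorder}

Let $\tau_t(x)=\PP(T(0,x)\le t)$. A spin $x\ne0$ is up at time $t+1$ exactly when $u_x<zk$, where $k$ counts its up neighbors at time $t$ in the process in which $x$ is forbidden to flip. This $k$ is independent of $u_x$, so $\tau_{t+1}(x)\le z\sum_{y\sim x}\tau_t(y)$. Hence $\EE|C(0)|<\infty$ when $2dz<1$, and $\Delta_c\le2d$.

Now take $z=1/d$, so that all thresholds are at most $d$. In the layer adjacent to a face of an up box, the spins with $\kappa=1$ flip at once, and the others need at most $d-1$ further neighbors. Grow $B_n$ to $B_{3n}$ one layer at a time. Each layer is covered by boundedly many $(d-1)$-dimensional cubes of side $2n+1$. By (D), $\PP([B_n]_{B_{3n}}=B_{3n})\to1$.

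For fixed $n$ this probability is continuous in $z$. By (C), for some $n$ and some $z<1/d$, the translates of this event by $2n\Z^d$ percolate. With positive probability the origin is in their infinite cluster and, by the Harris inequality, all thresholds in $B_n$ also equal one. Then $C(0)$ is infinite. Hence $z_c<1/d$.

\subsection{Restarting a stopped avalanche}

Fix $z_0<1/d$. Here and in the next subsection, all states have coupling $z_0$ and $a_v=z_0j_v$ with integers $j_v$.

A \emph{layer of marks} of density $\gamma$ marks each site independently with probability $\gamma$. A marked spin has threshold one. A \emph{step} in a finite set $\Lambda$ replaces $S$ by $[S]_\Lambda$, computed with a fresh layer of marks, and reveals only the new set. The marks are then discarded, and we again have a state.

\begin{lemma}\label{restart}
For $\alpha,\gamma\in(0,1/2)$ there is $\eta>0$ with the following property. Take any state, a cube $Q\subseteq S$, a finite set $\Lambda$ and a target $Y$. Suppose that in the unconditioned model
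\[
\PP([Q]_\Lambda\cap Y\ne\emptyset)\ge1-\eta.
\]
Then after a step in $\Lambda$ the up set meets $Y$ with probability at least $1-\alpha$.
\end{lemma}

\begin{proof}
Let $f$ be the indicator that the step reaches $Y$, and let $\PP_s$ be the law with marks of density $s$. Suppose that $\PP_\gamma(f=0)>\alpha$. We show that boundedly many spins can then block the unconditioned avalanche.

Give each site of $\Lambda\setminus S$ a mark and, for every $j$ with $jz_0<1$, an independent threshold conditioned to exceed $j$. Site $v$ uses the threshold with $j=j_v$. In this way $f$ is a function of i.i.d.\ finite-valued variables. For $s\in[\gamma/2,\gamma]$ their atoms are bounded below in terms of $z_0$ and $\gamma$.

If $f$ depends on the variable at $v$, then $f=1$ when $v$ is marked, and $f=0$ when $v$ is unmarked and has the largest possible threshold. Russo's formula therefore gives
\[
\frac{d}{ds}\PP_s(f=1)\ge c(z_0)\sum_v\pi_v.
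\]
For some $s\in[\gamma/2,\gamma]$ the left side is at most $2/\gamma$. Fix this $s$ and apply (B) with $\beta=\alpha\gamma/8$. We obtain a function $g$ of a set $\mathcal J$ of at most $N=N(z_0,\alpha,\gamma)$ sites, with $\PP_s(f\ne g)\le\beta$.

Since $\PP_s(f=0)>\alpha$, we have $\PP_s(g=0)\ge\alpha/2$ and $\PP_s(f=1\mid g=0)\le\gamma/4$. Thus some assignment of the variables in $\mathcal J$ makes the probability of success at most $\gamma/4$. The same bound holds if the spins of $\mathcal J$ are forbidden to flip.

Let $F$ be the function of Lemma~\ref{sub} for the region $\Lambda\setminus\mathcal J$, and let $Z=(\partial S\cap\Lambda)\setminus\mathcal J$. The marked sites of $Z$ flip at once. By \eqref{subeq},
\[
sF(Z)\le\EE F(Z_s)\le\gamma/4,
\]
so $F(Z)\le1/2$. The quantity $F(Z)$ involves only variables outside $S\cup\partial S$, and these are unconditioned. Hence, in the unconditioned model, $[Q]_{\Lambda\setminus\mathcal J}$ misses $Y$ with probability at least $1/2$.

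Each site of $\mathcal J$ lies in a translate of $\{0,1\}^d$ disjoint from $Q$. If all thresholds in these translates exceed $d$, none of their spins flips, because the first to do so would have at most $d$ up neighbors. The Harris inequality now gives
\[
\PP([Q]_\Lambda\cap Y=\emptyset)\ge\tfrac12(1-dz_0)^{2^dN}.
\]
Taking $\eta$ to be half of the right side proves the lemma.
\end{proof}

\subsection{Growth of blocks}

With Lemma~\ref{restart} in hand we can follow the dynamic renormalization of \cite{GM}. Put $G=2d+5$.

\begin{lemma}\label{blocks}
Let $z'>z_c$. There are integers $r\le n$ such that the following holds at coupling $z'$, for every $\Gamma\subseteq\Z^d$ and $b_0\in\Gamma$. The set of $b\in\Gamma$ for which
\[
[B_r(nb_0)]_{n\Gamma+B_{Gn}}\quad\text{meets}\quad B_{4n}(nb)
\]
stochastically dominates the open cluster of $b_0$ in percolation of density $p_0$ on $\Gamma$.
\end{lemma}

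\begin{proof}
Choose $z_0$ with $z_c<z_0<\min(z',1/d)$. We may assume $z'\le1$. Put
\[
\gamma=\frac{z'-z_0}{(8d+4)(2G+1)^d},\qquad \alpha=\frac{1-p_0}{8d+4},
\]
and take $\eta$ from Lemma~\ref{restart}.

By ergodicity, $\PP([B_r]\text{ is infinite})\to1$ at coupling $z_0$. On this event $[B_r]_{B_n}$ reaches the surface of $B_n$, for every $n\ge r$. The surface is the union of the $d2^d$ congruent pieces
\[
\Phi_{i,\sigma}=\{x:\ x_i=\sigma_in,\ 0\le\sigma_jx_j\le n\text{ for all }j\},\qquad\sigma\in\{\pm1\}^d.
\]
By symmetry and the Harris inequality, we can fix $r$ so that each piece is reached with probability at least $1-\eta$, for every $n\ge r$. Choose $q$ with $(1-\gamma^{|B_r|})^q\le\alpha$. Put $N=(2r+1)q$ and $n=2d(N+r)$.

\emph{One move.} Suppose that the up set is connected and contains $B_r(a)$. A step in $B_n(a)$ reaches a site $w$ of a prescribed piece $a+\Phi_{i,\sigma}$ with probability at least $1-\alpha$. The up set is still connected, so it contains the centers of $q$ disjoint cubes of radius $r$, all within distance $N$ of $w$. In a second fresh layer, one of these cubes is entirely marked with probability at least $1-\alpha$. We flip it and take its center as the new $a$. Thus a move succeeds with conditional probability at least $1-2\alpha$.

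\emph{Steering.} Call $b$ occupied once we have such a cube with $|a-nb|\le4n$. From an occupied neighbor of $b$ we try to occupy $b$. While $|a-nb|>4n$, choose $i$ with $|a_i-nb_i|>4n$, let $\sigma$ point from $a$ toward $nb$, and make a move. Consider
\[
\Psi=\sum_j\bigl(|a_j-nb_j|-2n\bigr)_+ .
\]
A successful move lowers the $i$th term by at least $n-N$ and raises each other term by at most $N$. So $\Psi$ falls by at least $n/2$. Initially $\Psi\le(2d+1)n$. Hence at most $4d+2$ moves are needed, all within $B_{Gn}(nb)$, and the attempt succeeds with conditional probability at least $p_0$.

Starting from $b_0$, examine the neighbors in $\Gamma$ of occupied blocks in breadth-first order, each at most once. The occupied blocks dominate the stated percolation cluster.

It remains to remove the marks. Assign $8d+4$ layers in advance to each cube $B_{Gn}(nb)$. A given site is marked in some layer with probability at most $z'-z_0$. With all marks present the thresholds are independent, and each is at most $k$ with probability at most $\min(1,z'k)$. The unmarked model at coupling $z'$ therefore dominates our construction.
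\end{proof}

We draw two consequences for $z>z_c$. First take $\Gamma=\Z^d$ and $b_0$ so distant that $B_r(nb_0)\subseteq B_R^c$. With probability at least $1/2$ both $0$ and $b_0$ are exposed, and then (P3) connects them. Thus $[B_R^c]$ meets $B_{4n}$ with probability at least $1/2$ for every $R$, and $\rho>0$.

Next let $O$ be the nonnegative orthant, $b_0=(G,\dots,G)$ and $\Gamma=b_0+O$. Let $b_0,b_1,\dots$ be the path that increases the coordinates cyclically. By \eqref{cone}, (P2) and (P3), the cluster of $b_0$ in $\Gamma$ is infinite with probability at least $8/9$. Requiring also that all thresholds in $[0,Gn+r]^d$ equal one, the Harris inequality gives
\begin{equation}\label{orthant}
\PP([\{0\}]_O\text{ is infinite})>0.
\end{equation}

\subsection{Screening of the boundary condition}

\begin{lemma}\label{screen}
Let $0<\delta\le1/2$ and $z\ge z'+2\delta$. Take a state with coupling $z$, a finite set $\Lambda\supseteq S$ and a site $x\in\Lambda$. Let $Z_1,\dots,Z_k$ be disjoint subsets of $\Lambda$ such that, for each $j$:
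\begin{itemize}
\item $Z_j$ is a union of cubes of radius $4n$, each of which meets $S$;
\item $Z_j$ separates $x$ from $Z_{j+1}\cup\dots\cup Z_k\cup\Lambda^c$;
\item $a_v\le z'k_v(S)$ for $v\in Z_j\setminus S$.
\end{itemize}
Then $\PP(x\in[S\cup\Lambda^c]\setminus[S]_\Lambda)\le e^{-ck}$, where $c=c(d,n,\delta)$.
\end{lemma}

\begin{proof}
Let $w=\PP(x\in[S\cup\Lambda^c])$ at coupling $z$. Lower the coupling on all the $Z_j$ to $z'+\delta$. We raise it back to $z$ on $Z_1,Z_2,\dots$ in turn. Suppose that it currently equals $s$ on $Z_j$, and put $F_s(X)=\PP(x\in[S\cup X]_\Lambda)$. The coupling is $z$ on the component of $x$ in $Z_j^c$. Therefore
\[
F_s(Z_j)\ge w\ge F_s(\emptyset).
\]

For $v\in Z_j\setminus S$, let $E_v$ be the event that $v\in\partial[S]_\Lambda$ and $x\in[S\cup\{v\}]_\Lambda\setminus[S]_\Lambda$. Condition on all variables except $u_v$, and let $N_v$ be the number of neighbors of $v$ in $[S]_{\Lambda\setminus\{v\}}$. Then $v$ flips with probability $\min\{1,(sN_v-a_v)/(1-a_v)\}$. On $E_v$ we have $N_v\ge1$ and $sN_v<1$, so this probability has derivative at least one, and the flip of $v$ decides that of $x$. Hence, for all but finitely many $s$,
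\begin{equation}\label{russo}
\frac{d}{ds}F_s(\emptyset)\ge\sum_{v\in Z_j\setminus S}\PP(E_v).
\end{equation}

Now take $y\in Z_j\setminus S$. Inside one cube of $Z_j$ choose a path $v_1,\dots,v_l=y$ outside $S$, with $v_1\in\partial S$ and $l\le8dn$. Put $U_i=[S\cup\{v_1,\dots,v_i\}]_\Lambda$. If $x\in[S\cup\{y\}]_\Lambda\setminus[S]_\Lambda$, then $x\in U_i\setminus U_{i-1}$ for some $i$.

The event $\{x\in U_i\setminus U_{i-1}\}$ is independent of the variables at $v_1,\dots,v_{i-1}$. Each of these sites satisfies $u_v<s\max(1,k_v(S))$ with probability at least $\delta$. If they all do, they flip successively, so that $[S]_\Lambda=U_{i-1}$ and $E_{v_i}$ occurs. Consequently
\[
F_s(\{y\})-F_s(\emptyset)\le\delta^{-8dn}\sum_{i\le l}\PP(E_{v_i}).
\]
Each site is used by at most $|B_{8n}|$ choices of $y$. Summing over $y$ and using \eqref{subeq} and \eqref{russo}, we get
\[
\frac{d}{ds}F_s(\emptyset)\ge c\bigl(F_s(Z_j)-F_s(\emptyset)\bigr)\ge c\bigl(w-F_s(\emptyset)\bigr).
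\]
So each $Z_j$ reduces the deficit $w-F_s(\emptyset)$ by a factor of at least $e^{c\delta}$. The final deficit is the probability in the statement.
\end{proof}

The next lemma is the central estimate. It says that an avalanche which travels far does everything near its origin that an up boundary could do.

\begin{lemma}\label{local}
Let $z_1>z_c$. Uniformly in $z\ge z_1$,
\[
\PP\bigl(C(0)\not\subseteq B_{2R},\ \ B_R\cap[B_{2R}^c]\not\subseteq[\{0\}]_{B_{2R}}\bigr)\le Ke^{-cR^{1/4}}.
\]
\end{lemma}

\begin{proof}
Fix $z'>z_c$ and $\delta\in(0,1/2]$ with $z'+2\delta\le z_1$, and take $r,n$ from Lemma~\ref{blocks}. Let $R$ be large. Put $q=\lfloor R^{1/2}\rfloor$, $\ell=\lfloor R^{1/4}\rfloor$ and $R_i=R+iq$. For $0\le i<q$ define
\[
A_i=B_{R_{i+1}}\setminus B_{R_i},\qquad C_i=[\{0\}]_{B_{R_i}}.
\]
Let $S_i$ be the set $[C_i]_{A_i}$, computed with the lower coupling $z'$ in $A_i$.

The set $\Gamma=\{b:B_{Gn}(nb)\subseteq A_i\}$ is an annulus of width at least $q/2n$. In its middle third $\Gamma'$ choose $k\ge cR^{1/4}$ concentric annuli $\Gamma_1,\dots,\Gamma_k$ of width $\ell$, ordered outward and at mutual distance at least $9$. Let $Z_j$ be the union of those cubes $B_{4n}(nb)$, $b\in\Gamma_j$, that meet $S_i$. These sets are disjoint. Call $i$ \emph{successful} if every $Z_j$ separates $B_R$ from the later ones and from $B_{2R}^c$.

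Condition on the variables in $B_{R_i}$, and suppose that some $w\in C_i$ is adjacent to $A_i$. This is necessary for $C(0)\not\subseteq B_{2R}$. We claim that $i$ is successful with probability at least $c$.

Choose $b_0$ on the inner surface of $\Gamma$ with $|nb_0-w|\le Kn$, and follow a straight outward path $b_0,b_1,\dots$ to $\Gamma'$. In the comparison percolation, \eqref{cone} and (P1) show that with probability at least $1/2$ we have $D_{b_j}\le j/d$ along this path and $D_b\le\ell$ throughout $\Gamma'$. On this event, (P3) joins every exposed site of $\Gamma'$ to $b_0$ inside $\Gamma$. By (P2), every path crossing a $\Gamma_j$ contains such a site.

The map $x\mapsto\lfloor x/n\rfloor$ sends lattice paths to paths of blocks. Lemma~\ref{blocks} thus shows that, with probability at least $1/2$, the set $[B_r(nb_0)]_{A_i}$ at coupling $z'$ meets enough cubes to give all the required separations. There is a connected subset of $A_i$ of bounded size that contains $B_r(nb_0)$ and a neighbor of $w$. If $u<z'$ on this subset, then $B_r(nb_0)\subseteq S_i$. The Harris inequality proves the claim.

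The success of $i$ depends only on the variables in $B_{R_{i+1}}$. Hence the probability that $C(0)\not\subseteq B_{2R}$ and no $i$ is successful is at most $(1-c)^q$.

Finally, fix $i$ and condition on $S_i$ alone. This determines $C_i$ and the success of $i$. It gives a state with $a_v=zk_v(C_i)$ in $B_{R_i}$, with $a_v=z'k_v(S_i)$ in $A_i$, and with $a_v=0$ elsewhere. If $i$ is successful, Lemma~\ref{screen} applies with $\Lambda=B_{2R}$ to every $x\in B_R$. Since $[S_i]_\Lambda=[\{0\}]_\Lambda$, a union bound over $i$ and $x$ completes the proof.
\end{proof}

\subsection{Uniqueness and the magnetization jump}

Let $z>z_c$, and put $W^*=\{x\in W:C(x)\text{ is infinite}\}$. By the Harris inequality, $W^*$ has density at least $\rho P_\infty>0$.

For $R=4l$, call $x$ \emph{active} if $C(x)\not\subseteq B_{2R}(x)$, and \emph{deep} if $x\in[B_{3R}(x)^c]$. Both properties are local, and all sites of $W^*$ have both. Call $b\in\Z^d$ \emph{good} if:
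\begin{itemize}
\item $B_l(lb)$ contains a deep active site, which we denote by $x_b$;
\item for every active $x\in B_l(lb)$, the set $[\{x\}]_{B_{2R}(x)}$ contains all deep sites of $B_R(x)$.
\end{itemize}
By ergodicity and Lemma~\ref{local}, the probability of being good tends to one with $l$. The range of dependence, measured in blocks, is bounded. By (C) we can fix $l$ and couple with a percolation of density $p_0$ whose open sites are all good.

For adjacent good $b,b'$ we have $T(x_b,x_{b'})\le|B_{8l}|$. An exposed $b$ lies in an infinite open cluster. Then $x_b$ triggers, and is triggered by, arbitrarily distant sites, so $x_b\in W^*$. By (P1) and (P2),
\begin{equation}\label{dense}
\PP(B_R\cap W^*=\emptyset)\le Ke^{-cR}\qquad\text{for all }R.
\end{equation}

\emph{Proof of (a).} Discard the exceptional events of \eqref{dense} and of Lemma~\ref{local} centered at the sites of $B_R$, and take $x\in B_R\cap W^*$. If $C(0)\not\subseteq B_{2R}$, then $C(0)\supseteq W\cap B_R$ contains $x$, so $C(0)$ is infinite. If $0\in[B_{3R}^c]$, then $0\in[B_{2R}(x)^c]$, and so $0\in C(x)\subseteq W$. This proves \eqref{tails}. The bound is uniform in $z\ge z_1$, because $W^*$ increases with $z$.

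Lemma~\ref{local} and the Borel--Cantelli lemma show that an infinite $C(0)$ contains $W$. Any $y\in C(0)\setminus\{0\}$ lies in $[B_{|y|-1}(y)^c]$. By \eqref{tails} and Borel--Cantelli, only finitely many such $y$ lie outside $W$.

\emph{Proof of (b).} For $\varepsilon>0$, every spin with $u_x<\varepsilon$ flips spontaneously. The set $C(x)$ is independent of $u_x$, so by ergodicity some such $x$ has $C(x)$ infinite. Thus all of $W$ is up. Conversely, the density of up spins is at most the probability that $0\in[B_R^c]$ at field $\varepsilon$. Letting $\varepsilon\downarrow0$ and then $R\to\infty$ shows that the density tends to $\rho$.

By \eqref{tails}, $\rho$ is a locally uniform limit of the continuous functions $z\mapsto\PP(0\in[B_R^c])$. It is therefore continuous.

If $\Delta\le d$, the lexicographically largest site of a finite down set has at least $d$ up neighbors and flips. Hence $W=\Z^d$. If $\Delta>d$, a translate of $\{0,1\}^d$ whose thresholds all exceed $d$ lies outside $W$, so
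\[
1-\rho\ge(1-d/\Delta)^{2^d}>0.
\]
By ergodicity, $\iota>0$ exactly when $0<\rho<1$. This also proves the last assertion of (c).

\subsection{Growth laws}

We first bound the passage times. For $\ell\ge|x-y|$,
\begin{equation}\label{time}
\PP\bigl(C(x)\text{ is infinite},\ y\in W,\ T(x,y)>K\ell\bigr)\le Ke^{-c\ell^{1/(4d)}}.
\end{equation}
To see this, put $R=\lfloor\ell^{1/d}\rfloor$. Except with probability $Ke^{-cR}$, there are exposed $b,b'$ with $x_b\in B_R(x)$ and $x_{b'}\in B_R(y)$. Apply Lemma~\ref{local} at $x$ and at every site of $B_R(y)$. Outside the exceptional events, $T(x,x_b)$ and $T(x_{b'},y)$ are at most $|B_{2R}|\le K\ell$. Finally (P4), summed over the possible pairs $b,b'$, gives $T(x_b,x_{b'})\le K\ell$.

We must also exclude precursors that run ahead of the front and are made only of spins whose own avalanches are finite. We claim that almost surely, for all but finitely many $y\in C(0)$, there is a site $w$ with
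\begin{equation}\label{prec}
|w-y|\le|y|^{2/3}+1,\qquad C(w)\text{ infinite},\qquad T(0,w)\le T(0,y).
\end{equation}
Put $q=\lfloor|y|^{1/3}\rfloor$ and $Q_i=B_{iq}(y)$. For $1\le i\le q$, let $w_i$ be the first site of $\partial Q_i$ reached by the avalanche, with ties broken in a fixed order. It depends only on the variables outside $Q_i$. If $y\in C(0)$, then $w_i$ exists and is reached before $y$.

The annulus $Q_i\setminus Q_{i-1}$ contains a cube with $q$ sites per side and with a corner adjacent to $w_i$. By \eqref{orthant}, with conditional probability at least $c$, this corner has threshold one and its avalanche crosses the cube. Taking $i=q,\dots,1$ in turn, all these attempts fail with probability at most $(1-c)^q$. If one succeeds, then $C(w_i)\not\subseteq B_{q-2}(w_i)$. By \eqref{tails} and a union bound over the possible $w_i$, the set $C(w_i)$ is then infinite, except with probability $Ke^{-cq^{1/4}}$. These errors are summable over $y$, which proves the claim.

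\emph{Proof of (c).} Let $\hat x$ be the site of $W^*$ nearest to $x$, with a translation covariant rule for ties. The times $T(\hat x,\hat y)$ are stationary and subadditive, and they are integrable by \eqref{dense} and \eqref{time}. Kingman's theorem gives deterministic limits
\[
T(\hat0,\widehat{jx})/j\to\mu(x),\qquad x\in\Z^d.
\]
The function $\mu$ is subadditive and positively homogeneous, with $|x|\le\mu(x)\le K|x|$. It extends continuously to $\mathbb R^d$.

Suppose that $C(0)$ is infinite. Then $T(0,a)-T(\hat0,a)$ is bounded over all distant $a\in W$. One bound is the triangle inequality. For the other, choose a cube containing $0$ and $C(0)\setminus W$ in its interior. The avalanche from $\hat0$ covers the part of $W$ in this cube by a finite time $t_0$. By induction on time, it lags behind the avalanche from $0$ by at most $t_0$ outside the cube.

Fix $\eta>0$. Every distant $y\in W$ lies within $\eta|y|$ of a point $jx$, where $x$ belongs to a finite set depending only on $\eta$. Put $a=\widehat{jx}$, and take $w$ as in \eqref{prec}. By \eqref{dense}, \eqref{time} and Borel--Cantelli, both $T(a,y)$ and $T(w,a)$ are at most $K\eta|y|$ for all large $y$. Since
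\[
T(0,y)\le T(0,a)+T(a,y),\qquad T(0,a)\le T(0,y)+T(w,a),
\]
we obtain $|T(0,y)-\mu(y)|\le K\eta|y|$ for all large $y\in W$. This proves the first limit in (c). The symmetry of the lattice then shows that $\mu$ is a norm.

For large $t$, and up to a fixed finite set, the up spins therefore include $W\cap\{\mu\le(1-\eta)t\}$ and are contained in $W\cap\{\mu\le(1+\eta)t\}$. The ergodic theorem for $W$ and for $\partial W$ gives the limits of $M$ and $I$.

\subsection{Periodic boundary conditions}

\emph{Proof of (d).} Use the notions of deep and active sites with $R=4\lfloor L^{1/2}\rfloor$. Being local, they have the same law on the torus as on $\Z^d$. By Lemma~\ref{local} and \eqref{dense}, with probability tending to one, every cube of radius $R/4$ contains a deep active site, and every active $x$ flips all deep sites of $B_R(x)$. Every active site then flips all deep sites of the torus. By Chebyshev's inequality there are $(\rho+o(1))L^d$ of them.

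Fix $s>0$. Call $v$ \emph{special} if $zk\le u_v<zk+sL^{-d}$ for some $0\le k\le2d$. As long as $\varepsilon\le sL^{-d}$, all other spins behave as at $\varepsilon=0$. The number of special sites is bounded in probability, and with probability tending to one they are more than $10R$ apart. An up spin farther than $3R$ from all of them is deep. So at most $(\rho+o(1))L^d$ spins are up.

The spontaneous flips occur at the values $L^d\varepsilon=L^du_v$, which converge to a Poisson process of rate one. Their sites are active with probability tending to $P_\infty$, asymptotically independently of one another and of these values. Before the first active one flips, all up spins lie within distance $2R$ of the earlier ones. The first active one flips all deep sites. Letting $s\to\infty$ completes the proof. \qed

\section{Conclusion}

For uniform disorder on $\Z^d$, the whole phase $\Delta<\Delta_c$ has a single infinite avalanche, with a deterministic density and a deterministic asymptotic shape. Its morphology changes at $\Delta=dJ$, strictly below $\Delta_c$. Beyond that value it leaves a positive density of bubbles, the jump is partial, and the interface is proportional to the mass.

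We have not computed $\Delta_c$ or determined the behavior at $\Delta_c$. Nor have we shown that the magnetization jump vanishes as soon as single-spin avalanches become finite. The proof relies on the concavity of $\min(1,zk)$ in $k$, and so does not extend as it stands to Gaussian disorder.

\end{document}
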